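\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bx}{\bar{x}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\lcm}{\operatorname{lcm}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Complete intersections with a circle action]
{Finiteness of five-dimensional complete intersections with a circle action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a smooth complete intersection of complex dimension five and
multidegree $(d_1,\dots,d_r)$, where $d_i\geq 2$. We prove that there is an
absolute constant $C$ such that
$$
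\sum_{i=1}^r(d_i^2-1)\leq C
$$
whenever the differentiable manifold underlying $X$ carries a non-trivial
smooth circle action. Hence only finitely many of these manifolds have such
an action. Nothing is assumed about the isotropy groups, and the action need
not preserve any geometric structure.

Dessai and Wiemeler asked which complete intersections admit a smooth circle
action (\cite{DW}, Question 1.1), and they found the answer in complex
dimensions up to three. In higher dimensions even the finiteness of the list
has, to our knowledge, only been obtained under extra hypotheses. In each even
dimension it holds for spin complete intersections, by the vanishing of the
$\hat A$-genus (\cite{AH}, \cite{Bro}). In each odd dimension it holds if the
circle is replaced by a two-dimensional torus (\cite{DW}, Theorem 1.4). There
are also results for special $S^3$-actions \cite{De1} and for Hamiltonian
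actions \cite{L}. The work closest to ours is the thesis of L.~Kiwi, described
in \cite{DW}, \S1. It analyses most of the possible fixed point data in complex
dimension five and shows that only $\CP^5$ and the quadric admit an effective
action of a two-dimensional torus.

The sum displayed above equals $6-b$, where $p_1(X)=bx^2$ and $x$ is the
hyperplane class. So the problem is to bound the first Pontryagin class, and it
is a relative of Petrie's conjecture \cite{P}. That conjecture predicts
$p(X)=(1+x^2)^{n+1}$ for a homotopy $\CP^n$ with a non-trivial circle action.
Among the known cases are $n\leq4$ (\cite{Dej}, \cite{J}) and actions with at
most four fixed components (see \cite{M}); \cite{De2} gives further references.
Our second result bounds $|b|$ in terms of $n$ for every homotopy $\CP^n$ with
a non-trivial circle action whose fixed points are not all isolated.

Both proofs start from the familiar fact that the equivariant first Pontryagin
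class is a quadratic polynomial with leading coefficient $b$. Its values at the
fixed components are sums of squares of weights and are easy to bound. This
does not bound $b$, because the points at which the polynomial is evaluated may
form two tight clusters. At a fixed component of positive dimension one also
sees the derivative of the polynomial, in the Chern classes of the normal
bundle. We estimate this derivative by restricting equivariant classes to the
fixed manifolds of the finite subgroups of the circle.

We do not determine the finite list in dimension five, and we do not prove
finiteness in the odd dimensions $n\geq7$. Our second result is only a partial
one on Petrie's conjecture: it does not give $b=n+1$, and it does not cover
actions with isolated fixed points.

\section{Definitions and statement of the results}

Manifolds and actions are smooth. Cohomology has rational coefficients unless
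others are indicated.

\begin{definition}
Let $X$ be a closed connected oriented manifold of dimension $2n\geq4$ and let
$x\in H^2(X;\Z)$. We say that $X$ is of \emph{projective type} if
\begin{enumerate}
\item $H^*(X;\Z)$ is torsion-free and $H^1(X)=0$,
\item $H^{\ev}(X)=\Q[x]/(x^{n+1})$,
\item $n$ is odd or $H^*(X)=H^{\ev}(X)$.
\end{enumerate}
We put $\deg X=|x^n[X]|$ and define $b=b(X)\in\Q$ by $p_1(X)=bx^2$.
\end{definition}

\begin{example}
\label{example}
A closed manifold with the integral cohomology ring of $\CP^n$ is of projective
type and has degree one. A complete intersection of odd dimension $n\geq3$ and
multidegree $(d_1,\dots,d_r)$ is of projective type, with
$$
\deg X=\prod_i d_i,\qquad
c(X)=\frac{(1+x)^{n+r+1}}{\prod_i(1+d_ix)},\qquad
b=n+1-\sum_i(d_i^2-1)
$$
(see \cite{DW}, Proposition 2.1).
\end{example}

\begin{theorem}
\label{thm}
Let $X$ be a $2n$-dimensional manifold of projective type. Suppose that $X$ has
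a non-trivial circle action with a fixed component of positive dimension.
\begin{enumerate}
\item If $\deg X=1$, then $|b|\leq20\,n^{3+n/2}$.
\item If $n=5$, then $|b|$ is bounded by an absolute constant, whatever the
degree of $X$.
\end{enumerate}
\end{theorem}

We prove this in \S3. The results announced in the introduction follow from it.

\begin{corollary}
Only finitely many multidegrees give a complete intersection of complex
dimension five which admits a non-trivial circle action.
\end{corollary}

\begin{proof}
Let $h_j$ be the $j$-th complete symmetric polynomial in the numbers $d_i-1$.
Substituting $u=x/(1+x)$ in the formula for $c(X)$, one finds that
$\chi(X)/\deg X$ is the coefficient of $u^5$ in
$(1-u)^{-2}\prod_i(1+(d_i-1)u)^{-1}$. Thus
$$
\chi(X)/\deg X=(6-5h_1)+(4h_2-3h_3)+(2h_4-h_5).
$$
Since $h_1h_{j-1}\leq jh_j$, this is negative as soon as $h_1>10$. The fixed set
of a circle action has the same Euler characteristic as $X$, so in that case it
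cannot be finite. Theorem \ref{thm} (2) then bounds $\sum(d_i^2-1)$.
\end{proof}

\begin{corollary}
\label{cor2}
Let $X$ be a closed manifold with the integral cohomology ring of $\CP^n$ and
with $|b|>20\,n^{3+n/2}$. Then every non-trivial circle action on $X$ has
exactly $n+1$ fixed points. If $n$ is odd, then $X\#(S^n\times S^n)$ has no
non-trivial circle action.
\end{corollary}

\begin{proof}
Both manifolds are of projective type and degree one, with the same $b$. By
Theorem \ref{thm} (1), a non-trivial action on either of them has only isolated
fixed points. There are $n+1$ of these by (\ref{count}) below. This is
impossible for the connected sum, whose Euler characteristic is $n-1$.
\end{proof}

Surgery theory provides, for each $n\geq3$, homotopy projective spaces with
arbitrarily large $|b|$ (cf.\ \cite{Hs}). Corollary \ref{cor2} therefore
applies to infinitely many manifolds in each of these dimensions.

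\section{Proof of the theorem}

Let the circle $T$ act non-trivially on a manifold $X$ of projective type. The
action lifts to the line bundle with first Chern class $x$ \cite{HY}. Let $\bx$
be the equivariant first Chern class of a lift. We denote the components of
$X^T$ by $F_j$ and their dimensions by $2n_j$. The weight $a_j\in\Z$ of the line
bundle at $F_j$ is called the \emph{level} of $F_j$.

We use the following facts from \cite{DW}, Lemma 2.2 and Proposition 4.3. The
action is equivariantly formal, the levels are pairwise distinct, and
\begin{equation}
\label{count}
H^{\ev}(F_j)=\Q[x]/(x^{n_j+1}),\qquad \sum_j(n_j+1)=n+1.
\end{equation}
In particular there are at least two levels. We put
$$
W=\max_j a_j-\min_j a_j .
$$
Every level has distance at least $W/2$ from some other level. We orient $F_j$
so that the integer $t_j=x^{n_j}[F_j]$ is positive.

We always set the generator of $H^2(BT)$ equal to $1$. By equivariant formality,
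a class in $H^{2l}_T(X)$ is then of the form $g(\bx)$ for a polynomial $g(z)$ of
degree at most $l$. Its restriction to $F_j$ is $g(a_j+x)$.

The normal bundle of a fixed component $F$ is a sum of complex bundles $\nu_w$,
on which $T$ acts with weight $w>0$. The $w$ with $\nu_w\neq0$ are the
\emph{weights at} $F$, and the rank of $\nu_w$ is the multiplicity of $w$. If
$\dim F>0$, we define rational numbers by
$$
c_1(\nu_w)=\gamma_w(F)\,x,\qquad
\lambda_m(F)=\sum_{m\mid w}\frac{\gamma_w(F)}{w},\qquad
\omega(F)=\sum_w w\,\gamma_w(F).
$$
These sums run over the distinct weights. Products of weights, in contrast, are
always taken with multiplicities.

For $m\geq1$ let $Y_m(F)$ be the component of $X^{\Z/m}$ which contains $F$. For
such a manifold $Y$ we write
$$
\dim Y=2k(Y),\qquad \mu(Y)=\sum_{F_j\subseteq Y}(n_j+1).
$$
The group $\Z/m$ acts on the line bundle over $Y$ by a single character. So the
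levels occurring in $Y$ are congruent modulo $m$.

The manifold $Y$ is orientable; we recall the argument of \cite{DW}, \S5. For a
finite $2$-subgroup $G\subset T$, the Smith inequalities \cite{Br} give
\begin{align*}
\dim H^*(X^T)&\leq\dim H^*(X^G)\leq\dim H^*(X^G;\Z/2)\\
&\leq\dim H^*(X;\Z/2)=\dim H^*(X).
\end{align*}
The two ends agree by equivariant formality. Hence $X^G$ has the same Betti
numbers over $\Q$ and $\Z/2$, and is orientable. Now $Y$ is a fixed component of
a group of odd order acting on some $X^G$, so it is orientable too.

The equivariant Euler class of $F_j$ in $Y=Y_m(F)$ is
$$
\mathbf e_j=e_j\,(1+\lambda_m(F_j)\,x+\cdots),
$$
where $|e_j|$ is the product of the weights at $F_j$ divisible by $m$. For a
point it is just $e_j$. The localization formula (\cite{AB}, \cite{BV}) gives
\begin{equation}
\label{loc}
\sum_{F_j\subseteq Y}\ \int_{F_j}\frac{\xi}{\mathbf e_j}=0
\qquad\text{for $\xi\in H^{2l}_T(Y)$ and $l<k(Y)$.}
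\end{equation}
For $\xi=g(\bx)$, a point and a surface contribute respectively
\begin{equation}
\label{terms}
\frac{g(a_j)}{e_j}
\qquad\text{and}\qquad
\frac{t_j}{e_j}\bigl(g'(a_j)-\lambda_m(F_j)\,g(a_j)\bigr).
\end{equation}

We call $Y$ \emph{tight} if $\mu(Y)=k(Y)+1$. By (\ref{count}), $X$ itself is
tight. Our first proposition collects consequences of localization of a
classical kind (compare \cite{P} and \cite{Br}, Chapter VII).

\begin{proposition}
\label{basic}
Let $F=F_0$ have level $a=a_0$ and let $Y=Y_m(F)$.
\begin{enumerate}
\item We have $\mu(Y)\geq k(Y)+1$. Every weight at $F$ divides $a-a_j$ for some
$j\neq0$, and is therefore at most $W$.
\item The product of all weights at $F$ equals
$$
\frac{t_0}{\deg X}\prod_{j\neq0}|a-a_j|^{n_j+1}.
$$
\item If $Y$ is tight and $\dim F>0$, then
$$
\lambda_m(F)=\sum_{F_j\subseteq Y,\ j\neq0}\frac{n_j+1}{a-a_j}.
$$
\item Under the same hypotheses, let $\xi\in H^2_T(Y)$ restrict to
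$\xi_j+\kappa_jx$ on $F_j$. Then $\kappa_0=(\xi_0-\xi_j)/(a-a_j)$ for every
$F_j\subseteq Y$ with $j\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G(z)=\prod(z-a_j)^{n_j+1}$, the product being over the $F_j\subseteq Y$
with $j\neq0$. The class $(\bx-a)^{n_0}G(\bx)$ has degree $2\mu(Y)-2$, and its
localization sum is $t_0G(a)/e_0\neq0$. So $\mu(Y)-1\geq k(Y)$ by (\ref{loc}).
If $m$ is a weight at $F$, then $k(Y)>n_0$, so $Y$ contains a second fixed
component. This proves (1). For $Y=X$ the same sum equals $x^n[X]$, which
gives (2).

Assertion (3) is formula (\ref{loc}) for $(\bx-a)^{n_0-1}G(\bx)$. For (4), apply
(\ref{loc}) to
$$
(\xi-\xi_j)\,(\bx-a)^{n_0-1}\,\frac{G(\bx)}{\bx-a_j}.
$$
This class vanishes on all fixed components of $Y$ except $F$. We obtain
$$
\kappa_0+(\xi_0-\xi_j)
\Bigl(\frac{G'(a)}{G(a)}-\frac1{a-a_j}-\lambda_m(F)\Bigr)=0,
$$
and $G'(a)/G(a)=\lambda_m(F)$ by (3).
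\end{proof}

Here are the classes to which we shall apply (4). Let $\rho\in\Z/m$ with
$2\rho\neq0$. The $\rho$-eigenbundle of $\Z/m$ in the complexified normal bundle
of $Y$ is $T$-equivariant. Let $\xi^\rho\in H^2_T(Y)$ be its first Chern class.
Over a fixed component this bundle is the sum of the $\nu_w$ with $w\equiv\rho$
and of the conjugates of the $\nu_w$ with $w\equiv-\rho$. Hence
\begin{equation}
\label{xi}
\xi^\rho|_{F_j}=\xi_j+\ell_{m,\rho}(\gamma(F_j))\,x,\qquad |\xi_j|\leq nW,
\end{equation}
where
$$
\ell_{m,\rho}(\gamma)=\sum_{w\equiv\rho\ (m)}\gamma_w
-\sum_{w\equiv-\rho\ (m)}\gamma_w .
$$

Write $p_1^T(X)=Q(\bx)$. The coefficient of $z^2$ in $Q$ is $b$. The restriction
of $p_1^T(X)$ to $F_j$ is $p_1(F_j)+\sum(w+y)^2$, where $y$ runs through the
Chern roots of the bundles $\nu_w$. So $Q(a_j)$ is the sum of the squares of the
weights at $F_j$, with multiplicities, and
$$
0\leq Q(a_j)\leq nW^2,\qquad Q'(a_j)=2\,\omega(F_j)\quad\text{if $n_j>0$.}
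$$

\begin{proposition}
\label{reduction}
\begin{enumerate}
\item If $\dim F>0$ and $|\omega(F)|\leq KW$, then $|b|\leq4n+4K$.
\item If some level has distance at least $\varepsilon W$ from both extreme
levels, then $|b|\leq2n/\varepsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), let $a$ be the level of $F$ and choose a level $a+D$ with
$|D|\geq W/2$. The claim follows from $bD^2=Q(a+D)-Q(a)-Q'(a)D$. In (2), the two
chords of the graph of $Q$ which join the given level to the extreme ones have
slopes of absolute value at most $nW/\varepsilon$. These slopes differ by $bW$.
\end{proof}

Put $H=n^{n/2}$. By Hadamard's inequality, $H$ bounds the minors of any matrix
with at most $n$ columns and entries $0,\pm1$. The next statement lets us
recover $\omega$ from the forms $\ell_{q,\rho}$ with $q$ a prime power.

\begin{proposition}
\label{lattice}
Let $S$ be a set of at most $n$ integers in $[1,W]$, let $\Lambda>2nHW$ be an
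integer, and let $\gamma\in\Q^S$. Suppose that $|\ell_{q,\rho}(\gamma)|\leq B$
for all prime powers $q\mid\Lambda$ and all $\rho\in\Z/q$ with $2\rho\neq0$.
Then
$$
\Bigl|\sum_{w\in S}w\gamma_w\Bigr|\leq n^2HWB .
$$
\end{proposition}

\begin{proof}
Let $A$ be the matrix whose rows are these forms $\ell_{q,\rho}$. Its entries
are $0,\pm1$. By Cramer's rule its kernel is spanned by integer vectors $v$ with
$|v_w|\leq H$. For such a vector, group the terms of $2\sum wv_w$ according to
the class of $\pm w$ modulo $q$. A pair $\pm\rho$ with $2\rho\neq0$ contributes
$2\rho\,\ell_{q,\rho}(v)=0$ modulo $q$, and the remaining terms are divisible by
$q$. Thus $\Lambda$ divides $2\sum wv_w$. This number has absolute value at most
$2nHW<\Lambda$, so it is zero.

Consequently the form $\sum w\gamma_w$ lies in the row space of $A$. Express it
in a basis consisting of at most $n$ rows. Cramer's rule, applied to a non-zero
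maximal minor of these rows, shows that the coefficients have absolute value at
most $nHW$.
\end{proof}

\begin{proposition}
\label{degree one}
Part (1) of Theorem \ref{thm} holds.
\end{proposition}

\begin{proof}
Let $F=F_0$ have positive dimension and level $a$, and let
$\varepsilon=1/(8nH)$. By Proposition \ref{reduction} (2) we may assume that
each level has distance less than $\varepsilon W$ from one of the extreme
levels. So the levels form two clusters. Call those in the cluster not
containing $a$ \emph{far}. They have distance at least $W/2$ from $a$. By
Proposition \ref{reduction} (1) it suffices to show that
$|\omega(F)|\leq4n^3HW$.

\emph{Suppose first that there are two far levels} $a_1,a_2$. For a prime power
$q$, let $N_q$ be the number of weights at $F$ divisible by $q$, counted with
multiplicities. Proposition \ref{basic} (1) gives
\begin{equation}
\label{chain}
N_q\ \leq\sum_{F_j\subseteq Y_q(F),\ j\neq0}(n_j+1)
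\ \leq\sum_{q\mid a-a_j,\ j\neq0}(n_j+1).
\end{equation}
Sum this over the powers $q>1$ of a prime $p$. The left side becomes the
$p$-adic valuation of the product of the weights, and the right side that of
$\prod(a-a_j)^{n_j+1}$. As $\deg X=1$, the first valuation is at least the
second by Proposition \ref{basic} (2). Hence equality holds in (\ref{chain}).
This means that $Y_q(F)$ is tight and contains every $F_j$ with $q\mid a-a_j$.

Now let $\Lambda=\lcm(a-a_1,a-a_2)$. The greatest common divisor of the two
numbers is at most $|a_1-a_2|<\varepsilon W$, so that
$\Lambda>W/(4\varepsilon)=2nHW$. If a prime power $q$ divides $\Lambda$, then
$Y_q(F)$ contains $F_1$ or $F_2$. Proposition \ref{basic} (4) and (\ref{xi})
give $|\ell_{q,\rho}(\gamma(F))|\leq4n$. The bound for $\omega(F)$ follows from
Proposition \ref{lattice}.

\emph{Suppose now that $a_1$ is the only far level.} The numbers $|a_1-a_j|$,
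$j\neq1$, are distinct and lie between $(1-\varepsilon)W$ and $W$. There are
$n-n_1=\sum_{j\neq1}(n_j+1)$ weights at $F_1$, each at most $W$. By Proposition
\ref{basic} (2), each of them is at least $(1-\varepsilon)^nW>W/2$, and hence
equals one of the numbers $|a_1-a_j|$. For $m=|a_1-a_j|$ the manifold $Y_m(F_1)$
can contain only $F_1$ and $F_j$. So this weight has multiplicity at most
$n_j+1$, by Proposition \ref{basic} (1), and counting shows that the
multiplicity is exactly $n_j+1$. In particular, for $D=|a_1-a|$ the manifold
$Y_D(F)$ is tight, with fixed components $F$ and $F_1$.

Let $w>\varepsilon W$ be a weight at $F$. Then $w\mid D$, and
$Y_w(F)\supseteq Y_D(F)$ has the same two fixed components. The two manifolds
coincide by Proposition \ref{basic} (1), so $w=D$. All other weights $w$ are
therefore less than $D/2$ and satisfy $\ell_{D,w}(\gamma(F))=\gamma_w(F)$. For
these, Proposition \ref{basic} (4) gives $|\gamma_w(F)|\leq4n$. Proposition
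\ref{basic} (3) gives $|\gamma_D(F)|=n_1+1$. Thus $|\omega(F)|\leq4n^2W$.
\end{proof}

From here on $n=5$ and the degree is arbitrary. All constants implied by
$O(\ )$ are absolute. Among the fixed components of maximal dimension we choose
one, $F$, for which $t_j$ is largest. Let $a$ be its level and $t$ this largest
value. Our aim is the estimate
\begin{equation}
\label{aim}
\lambda_w(F)=O(W/w^2)
\end{equation}
for every weight $w$ at $F$. Fix $w$ and write $Y=Y_w(F)$, $k=k(Y)$,
$\mu=\mu(Y)$ and $\lambda=\lambda_w(F)$. Distinct levels in $Y$ differ by at
least $w$, and $1/w\leq W/w^2$.

\begin{proposition}
\label{main cases}
The estimate (\ref{aim}) holds, except possibly when $k=2$ and $Y$ contains
three fixed surfaces.
\end{proposition}

\begin{proof}
If $Y$ is tight, then $\lambda=O(1/w)$ by Proposition \ref{basic} (3). So let
$k+2\leq\mu\leq6$. By Poincar\'e duality $\chi(F_j)\equiv n_j+1$ modulo $2$,
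whence $\mu\equiv\chi(Y)$. For $k=3$ this is even. Thus either $k=2$, or
$k\in\{3,4\}$ and $\mu=6$.

We begin with a remark on the case $\mu=6$, in which $Y$ contains all fixed
points. The equivariant class of $Y$ in $X$ is a polynomial in $\bx$ of degree
at most $5-k$, and it restricts on $Y$ to the Euler class of the normal bundle.
Let $h$ be this polynomial, rescaled so that $h(a)=1$. Then $|h(a_j)|$ is the
product of the weights at $F_j$ not divisible by $w$, divided by the
corresponding product at $F$. Since $X$ is tight and all levels are congruent
modulo $w$, we have
\begin{equation}
\label{h'}
h'(a)=\lambda_1(F)-\lambda=O(1/w)-\lambda .
\end{equation}
The normal representation of $\Z/w$ is constant along $Y$. So the weights $v'$
at $F_j$ not divisible by $w$ can be matched with those, $v$, at $F$ in such a
way that $v'\equiv\pm v$ modulo $w$. Each $v'$ divides a non-zero difference of
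levels, and $w$ divides this difference too. Hence $\lcm(v',w)\leq W$, and so
$v'\leq W\gcd(v,w)/w\leq vW/w$. This shows that
\begin{equation}
\label{h}
|h(a_j)|\leq(W/w)^{5-k}\qquad\text{for all $j$.}
\end{equation}

\emph{Case $k=4$.} The polynomial $h$ is linear. Applying (\ref{h}) to a level
at distance at least $W/2$ from $a$, we get $h'(a)=O(1/w)$. Now use (\ref{h'}).

\emph{Case $k=3$, $\dim F=4$.} The Euler class of $F$ in $Y$ is
$\pm w(1+\lambda x)$. If the other fixed components are three points, then
(\ref{loc}) with $\xi=1$ gives $t\lambda^2/w\leq3/w^3$, so $\lambda=O(1/w)$.
Otherwise there is a second component of positive dimension, say of level $a'$.
Apply (\ref{loc}) to $(\bx-a')^2$. The contribution of $F$ is
$$
\pm\frac tw\bigl(1-(a-a')\lambda\bigr)^2 .
$$
If the second component has dimension four, it contributes at most $t/w$ in
absolute value. If it is a surface, it contributes zero, and the remaining point
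contributes at most $W^2/w^3$. In both cases $|1-(a-a')\lambda|\leq W/w$, which
implies (\ref{aim}).

\emph{Case $k=3$, $\dim F=2$.} Two weights at $F$ are divisible by $w$, and
their product is at most $wW$. The other surfaces have $|e_j|\geq w^2$ and
$t_j\leq t$, and the points have $|e_j|\geq w^3$. Let $g$ be a polynomial of
degree at most two which vanishes at the levels of the other surfaces. Then
(\ref{loc}) and (\ref{terms}) give
\begin{equation}
\label{three}
|\lambda g(a)-g'(a)|\leq
\frac Ww\sum_{\text{other surfaces}}|g'(a_j)|
+\frac W{w^2}\sum_{\text{points}}|g(a_j)| .
\end{equation}
Note that if $g=(z-a_1)(z-a_2)$ for two levels other than $a$, then
\begin{equation}
\label{ratios}
\frac{g'(a)}{g(a)},\ \frac{g'(a_1)}{g(a)},\ \frac{g'(a_2)}{g(a)}
\quad\text{are of the form}\quad
\pm\frac1{a-a_1}\pm\frac1{a-a_2}=O(1/w).
\end{equation}
If $F$ is the only surface, take $g=1$ in (\ref{three}). If there are two other
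surfaces $F_1,F_2$, take $g=(z-a_1)(z-a_2)$ and use (\ref{ratios}).

There remains the configuration with one other surface $F_1$ and two points
$F_2,F_3$. Put $\delta=|a-a_1|$. If $\delta\geq W/4$, take $g=z-a_1$. If not, we
may assume $|a-a_2|\geq W/2$. When $|a-a_3|\leq\delta$, take
$g=(z-a_1)(z-a_2)$. Then $|g(a_3)/g(a)|\leq4$, and (\ref{three}) and
(\ref{ratios}) give (\ref{aim}).

When $|a-a_3|>\delta$ we use $h$. Proposition \ref{basic} (2), applied to $F$
and to $F_1$, gives
$$
|h(a_1)|\leq\frac{t_1}{t}\cdot
\frac{|a_1-a_2|\,|a_1-a_3|}{|a-a_2|\,|a-a_3|}\cdot\frac{wW}{w^2}
\leq\frac{4W}{w}.
$$
Together with (\ref{h}) this shows that both slopes
$\sigma_j=(h(a_j)-h(a))/(a_j-a)$, $j=1,2$, are $O(W/w^2)$. Since $h$ has degree
at most two and $|a_2-a_1|\geq W/4$, it follows that
$$
h'(a)=\frac{(a_2-a)\sigma_1-(a_1-a)\sigma_2}{a_2-a_1}=O(W/w^2).
$$
We conclude by (\ref{h'}).

\emph{Case $k=2$.} Here $F$ is a surface, with Euler class $\pm w(1+\lambda x)$
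in $Y$, and the isolated fixed points of $Y$ have $|e_j|\geq w^2$. If $F$ is the
only fixed surface in $Y$, then (\ref{loc}) with $\xi=1$ gives
$|\lambda|\leq4/w$. If there is exactly one more, of level $a'$, then
$\xi=\bx-a'$ gives $|1-(a-a')\lambda|\leq1+2W/w$. Both imply (\ref{aim}).
\end{proof}

In the excepted case, localization on $Y$ provides only two relations among
three Chern numbers. A second finite subgroup supplies the missing one.

\begin{proposition}
\label{last case}
Suppose that $k=2$ and that $Y$ contains three fixed surfaces. Then either
$b=O(1)$ or (\ref{aim}) holds.
\end{proposition}

\begin{proof}
The three surfaces make up $X^T$. Number them $F_1,F_2,F_3$ so that
$\delta=|a_1-a_2|$ is the smallest difference of levels; $F$ is one of them. We
have $w\leq\delta$. By Proposition \ref{reduction} (2) we may assume
$\delta<W/10$. Then $|a_3-a_i|>9W/10$ for $i=1,2$. For a weight $v$ at $F_i$ put
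$$
c_i(v)=\frac{t_i}{t}\,\gamma_v(F_i).
$$
It suffices to prove that $b=O(1)$ or that $c_i(w)=O(1)$ for all $i$.

In a connected four-manifold with a non-trivial circle action, the normal weight
of a fixed surface is the order of the principal isotropy group. So all three
surfaces have normal weight $w$ in $Y$. For $\{i,j,l\}=\{1,2,3\}$, formula
(\ref{loc}) for $\bx-a_j$ yields
$$
|a_i-a_j|\,|c_i(w)|=|a_l-a_j|\,|c_l(w)|+O(w).
$$
Therefore
\begin{equation}
\label{small}
|c_3(w)|\leq\tfrac19|c_1(w)|+O(1),\qquad |c_2(w)|\leq2|c_1(w)|+O(1),
\end{equation}
and the same holds with $1$ and $2$ exchanged.

If all weights at $F_1$ and $F_2$ are at most $2\delta$, then
$|Q(a_1)-Q(a_2)|\leq16\delta^2$. The chords of $Q$ from $a_1$ to $a_2$ and to
$a_3$ then both have slope $O(W)$, and $b=O(1)$. So by symmetry we may assume
that $F_1$ has a weight $u>2\delta$.

Let $v>\delta$ be a weight at some $F_i$. The manifold $Y_v(F_i)$ cannot contain
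both $F_1$ and $F_2$. So it contains exactly two surfaces, $F_i$ and $F_j$, and
$|a_i-a_j|>9W/10$. It is either tight or four-dimensional. In the first case
$\lambda_v(F_i)=O(1/W)$ by Proposition \ref{basic} (3). In the second,
(\ref{loc}) for $\bx-a_j$ gives $t_i|1-(a_i-a_j)\lambda_v(F_i)|=t_j$. In both
cases $(t_i/t)\lambda_v(F_i)=O(1/W)$. Descending induction on $v$ now shows that
\begin{equation}
\label{large}
c_i(v)=O(v/W)\qquad\text{for all weights $v>\delta$.}
\end{equation}

Consider $Z=Y_u(F_1)$, whose fixed components are $F_1$ and $F_3$. Since
$w<u/2$, we have the class $\xi=\xi^\rho\in H^2_T(Z)$ for $\rho=w$ modulo $u$.
Write $\xi|_{F_i}=\xi_i+\kappa_ix$. A weight other than $w$ which is congruent
to $\pm w$ modulo $u$ is at least $u-w>\delta$. So (\ref{xi}) and (\ref{large})
give
$$
\xi_i=O(W),\qquad \frac{t_i}{t}\,\kappa_i=c_i(w)+O(1)\qquad(i=1,3).
$$
If $Z$ is tight, then $\kappa_1=O(1)$ by Proposition \ref{basic} (4), and so
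$c_1(w)=O(1)$. If $Z$ is four-dimensional, then (\ref{loc}) for $\xi-\xi_1$
reads
$$
t_1\kappa_1=\pm\,t_3\Bigl(\kappa_3-(\xi_3-\xi_1)\frac{\gamma_u(F_3)}{u}\Bigr).
$$
By (\ref{large}) this gives $|c_1(w)|=|c_3(w)|+O(1)$. Comparing with the first
inequality of (\ref{small}), we again find $c_1(w)=O(1)$. In both cases
(\ref{small}) then bounds $c_2(w)$ and $c_3(w)$.
\end{proof}

We can now finish the proof of Theorem \ref{thm}. Part (1) is Proposition
\ref{degree one}. For part (2), Propositions \ref{main cases} and
\ref{last case} allow us to assume (\ref{aim}) for every weight $w$ at $F$.
There are at most four weights, and
$$
\frac{\gamma_w(F)}{w}=\lambda_w(F)-\sum_{w\mid v,\ v>w}\frac{\gamma_v(F)}{v}.
$$
Descending induction on $w$ gives $\gamma_w(F)/w=O(W/w^2)$, that is,
$w\gamma_w(F)=O(W)$. Hence $\omega(F)=O(W)$, and $b=O(1)$ by Proposition
\ref{reduction} (1).

\begin{thebibliography}{Dej}
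\bibitem[AB]{AB}
M. F. Atiyah and R. Bott:
The moment map and equivariant cohomology.
Topology 23 (1984), 1--28.
\bibitem[AH]{AH}
M. F. Atiyah and F. Hirzebruch:
Spin-manifolds and group actions.
Essays on Topology and Related Topics, Springer, 1970, 18--28.
\bibitem[BV]{BV}
N. Berline and M. Vergne:
Classes caract\'eristiques \'equivariantes. Formule de localisation en
cohomologie \'equivariante.
C. R. Acad. Sci. Paris 295 (1982), 539--541.
\bibitem[Br]{Br}
G. E. Bredon:
Introduction to Compact Transformation Groups.
Academic Press, 1972.
\bibitem[Bro]{Bro}
R. Brooks:
The $\hat A$-genus of complex hypersurfaces and complete intersections.
Proc. Amer. Math. Soc. 87 (1983), 528--532.
\bibitem[Dej]{Dej}
I. J. Dejter:
Smooth $S^1$-manifolds in the homotopy type of $\CP^3$.
Michigan Math. J. 23 (1976), 83--95.
\bibitem[De1]{De1}
A. Dessai:
Bordism-finiteness and semi-simple group actions.
Geom. Dedicata 90 (2002), 49--62.
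\bibitem[De2]{De2}
A. Dessai:
Homotopy complex projective spaces with $Pin(2)$-action.
Topology Appl. 122 (2002), 487--499.
\bibitem[DW]{DW}
A. Dessai and M. Wiemeler:
Complete intersections with $S^1$-action.
Transform. Groups 22 (2017), 295--320. Numbering as in arXiv:1108.5327.
\bibitem[HY]{HY}
A. Hattori and T. Yoshida:
Lifting compact group actions in fiber bundles.
Japan. J. Math. 2 (1976), 13--25.
\bibitem[Hs]{Hs}
W.-C. Hsiang:
A note on free differentiable actions of $S^1$ and $S^3$ on homotopy spheres.
Ann. of Math. 83 (1966), 266--272.
\bibitem[J]{J}
D. M. James:
Smooth $S^1$-actions on homotopy $\CP^4$'s.
Michigan Math. J. 32 (1985), 259--266.
\bibitem[L]{L}
N. Lindsay:
Hamiltonian $S^1$-actions on complete intersections.
arXiv:2008.00839.
\bibitem[M]{M}
M. Masuda:
On smooth $S^1$-actions on cohomology complex projective spaces. The case where
the fixed point set consists of four connected components.
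J. Fac. Sci. Univ. Tokyo Sect. IA Math. 28 (1981), 127--167.
\bibitem[P]{P}
T. Petrie:
Smooth $S^1$ actions on homotopy complex projective spaces and related topics.
Bull. Amer. Math. Soc. 78 (1972), 105--153.
\end{thebibliography}

\end{document}
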